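\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in,bottom=1in,left=1.1in,right=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{The exact condition for local well-posedness of the one-dimensional Euler equations with physical vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known local existence theorems for a gas with a physical vacuum boundary assume weighted Sobolev regularity of high order. For the one-dimensional isentropic Euler equations and every $\gamma>1$, we determine exactly which data launch a shock-free solution that keeps the physical vacuum behavior. The condition consists of pointwise inequalities for the two Riemann invariants and a two-sided bound on an explicit integral of the data. For solutions that are $C^1$ up to the boundary and exist in both time directions, it becomes linear: the data must have $k+1$ continuous weighted fractional derivatives, where $k=\frac{\gamma+1}{2(\gamma-1)}$. We prove well-posedness in this largest possible space, with uniqueness among all bounded entropy solutions. The H\"older exponent $k+1$ is sharp even in the class of entropy solutions.
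\end{abstract}

\section{Introduction}

We consider the isentropic Euler equations in one space dimension,
\begin{equation}\label{euler}
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+p)_x=0,
\end{equation}
where $\rho\ge0$ is the density, $u$ is the velocity, and the pressure $p$ is a constant multiple of $\rho^\gamma$, $\gamma>1$. A boundary between gas and vacuum is called \textbf{physical} if the square of the sound speed $c=\sqrt{p'(\rho)}$ vanishes like the distance to it \cite{Liu,LY}. Sound waves reach such a boundary in finite time, and the theory of symmetric hyperbolic systems does not apply near it.

Local existence and uniqueness in one dimension were proved by Jang and Masmoudi \cite{JM1}, and by a different method by Coutand and Shkoller \cite{CS1}. The three-dimensional problem was solved in \cite{CS2,JM2}. Put
\[
k=\frac{\gamma+1}{2(\gamma-1)}\in\Big(\frac12,\infty\Big).
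\]
The theorem of \cite{JM1} asks for $\lceil k\rceil+3$ weighted derivatives in $L^2$. The best result we know is that of Ifrim and Tataru \cite{IT}, who proved Hadamard well-posedness in every dimension. In one dimension they need more than $k+\frac52$ derivatives, while the scaling-critical number is $k+\frac32$. Strichartz estimates aimed at this gap are studied in \cite{Av} for dimensions two and higher. Uniqueness under weaker assumptions is proved in \cite{LXZ,IT,GJW}, and singularity formation at a vacuum boundary that is not physical is studied in \cite{JLM}.

These existence theorems give sufficient conditions. The purpose of this article is to find the necessary and sufficient one.

Several of our tools are classical. The hodograph transformation and Poisson's formula for the Euler--Poisson--Darboux equation go back to the nineteenth century; see \cite{CF}. Carrier and Greenspan \cite{CG} used the hodograph transformation at a shoreline, which is the case $\gamma=2$, and \cite{NPRR} treats nonzero initial velocities in that setting. An Abel transform of data at rest with a vacuum point appears in \cite{MT}. We also use Lax's computation along characteristics \cite{Lax}, the weak entropies of Lions, Perthame and Tadmor \cite{LPT}, and the relative entropy method of Dafermos and DiPerna \cite{Da,Di}. Choosing the entropy to fit the solution is the idea of Arnold's stability method \cite{Ar}, and describing a solution through the gradient of a conserved density is a form of the generalized hodograph method \cite{Ts}.

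The next section recalls the Lagrangian setting of \cite{JM1} and states the results in it.

\section{Formulation and Main results}

The gas occupies $\ell(t)<x<0$, with vacuum on the left and a wall at $x=0$. After a choice of units we define $\phi$, the mass coordinate $y$ and the variable $\xi\in[0,1]$ by
\[
\rho=(2k-1)\phi^{2k-1},\quad p=\frac{\phi^{2k+1}}{2k+1},\quad c=\frac{\phi}{2k-1},\qquad
y=\int_{-\infty}^x\rho\,dx'=\frac{\xi^{2k+1}}{2k+1}.
\]
As in \cite{JM1}, the problem becomes
\begin{equation}\label{lag}
\phi_t+\Big(\frac\phi\xi\Big)^{2k}u_\xi=0,\qquad u_t+\Big(\frac\phi\xi\Big)^{2k}\phi_\xi=0,\qquad u(t,1)=0 .
\end{equation}
With $\mu=\phi^{2k}$, the Riemann invariants $r=u+\phi$ and $s=u-\phi$ satisfy
\begin{equation}\label{rs}
r_t+\mu r_y=0,\qquad s_t-\mu s_y=0 .
\end{equation}
We call the characteristics that carry $r$ \emph{outgoing} and those that carry $s$ \emph{incoming}. The physical vacuum condition says that $p/y=(\phi/\xi)^{2k+1}$ is bounded above and below. The data are always locally Lipschitz on $(0,1]$ and satisfy
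\begin{equation}\label{data}
\frac1{C_0}\le\frac{\phi_0}{\xi}\le C_0,\qquad u_0(1)=0 .
\end{equation}
A \emph{strong solution} on a compact time interval $I$ is a solution of \eqref{lag} that is Lipschitz on $I\times[\eps,1]$ for every $\eps>0$, and for which $\phi/\xi$ lies between two positive constants. Nothing is assumed about $u$, or about any derivative, at $\xi=0$. A \emph{classical solution} is a strong solution in $C^1(I\times[0,1])$. The main theorem of \cite{JM1} produces a strong solution when \eqref{data} holds and the energy of order $\lceil k\rceil+3$ is finite.

Let $Y_\lambda(z)=z_+^{\lambda-1}/\Gamma(\lambda)$, defined as a distribution for every real $\lambda$ by analytic continuation. Then $Y_\lambda'=Y_{\lambda-1}$, $Y_\lambda*Y_{\lambda'}=Y_{\lambda+\lambda'}$, and $Y_0$ is the Dirac mass. If $s_0=u_0-\phi_0$ is strictly decreasing on $(0,\delta]$ with a finite limit $v_0$ at $0$, we define a distribution on $(s_0(\delta),v_0)$ by
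\begin{equation}\label{tau}
\tau(v)=\kappa\int_0^\delta Y_{1-k}\big(s_0(\xi)-v\big)\,\big(r_0(\xi)-v\big)^{-k}\,\xi^{2k}\,d\xi,\qquad \kappa=\frac{\sqrt\pi}{\Gamma(k+\frac12)} .
\end{equation}
Decreasing $\delta$ only restricts $\tau$ to a smaller interval.

\begin{theorem}\label{T1}
Fix $k>\frac12$ and assume \eqref{data}. A strong solution exists on some interval $[0,T]$, $T>0$, if and only if there are $\delta\in(0,1)$ and $C>1$ such that
\begin{enumerate}
\item[(a)] $\partial_\xi r_0\ge -C\xi^k$ a.e.\ on $(0,\delta)$;
\item[(b)] $C^{-1}\le-\partial_\xi s_0\le C$ a.e.\ on $(0,\delta)$;
\item[(c)] $C^{-1}\le-\tau'\le C$ on $(s_0(\delta),v_0)$, in the sense of distributions.
\end{enumerate}
The strong solution is unique. For small $t$ the velocity $\dot\ell(t)=u(t,0)$ of the vacuum boundary is determined by $t=\tau(\dot\ell(t))-\tau(v_0-)$.
\end{theorem}

For classical solutions the condition is linear. Let
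\[
\M g(\xi)=k\int_0^1(1-\theta)^{k-1}g(\theta\xi)\,d\theta,\qquad Z[0,\delta]=\M\big(C[0,\delta]\big),\qquad\|\M g\|_Z=\|g\|_{L^\infty}.
\]
If $f=\M g$, then $\Gamma(k+1)g$ is the Riemann--Liouville derivative $\partial_\xi^k(\xi^kf)$. So $f\in Z$ means that this derivative is continuous. Define the Banach space
\[
X^k_\delta=\big\{(\phi,u)\in C^1[0,1]^2:\ \phi_\xi,u_\xi\in Z[0,\delta],\ \ \phi(0)=u_\xi(0)=u(1)=\phi_\xi(1)=0\big\},
\]
normed by the sum of the $C^1$ and $Z$ norms.

\begin{theorem}\label{T2}
Fix $k>\frac12$ and assume \eqref{data}. A classical solution exists on some interval $[-T,T]$ if and only if $(\phi_0,u_0)\in X^k_\delta$ for some $\delta>0$. In that case there are $T,\delta'>0$ such that the solution map is defined and continuous from a neighborhood of $(\phi_0,u_0)$ in $X^k_\delta$ to $C([-T,T];X^k_{\delta'})$, and these solutions satisfy $\frac1{2C_0}\le\frac\phi\xi\le2C_0$.
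\end{theorem}

To compare with weak solutions, we extend $\rho$ by zero and reflect in the wall, with $\rho$ even and $u$ odd. A \emph{bounded entropy solution} is a weak solution of \eqref{euler} on $(0,T)\times\R$, with $\rho$ and $u$ bounded, that satisfies the entropy inequalities of \cite{LPT}. They are recalled in Section \ref{S8}. Such solutions exist for all bounded data \cite{LPS,LPT}.

\begin{theorem}\label{T3}
Let a strong solution on $[0,T]$ be given, and suppose that $\partial_\xi r_0$ has a positive lower bound near $\xi=0$. Then every bounded entropy solution with the same data coincides with it for $0<t<T$. The hypothesis holds for every classical solution, and for every strong solution that extends to negative times.
\end{theorem}

Below, $C^m$ is the usual H\"older space when $m$ is not an integer.

\begin{corollary}\label{C}
Consider data that satisfy \eqref{data} and $\partial_\xi u_0(0)=\partial_\xi\phi_0(1)=0$.

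(1) If they lie in $C^m[0,1]$ with $m>k+1$, a classical solution exists for a time that depends only on $k$, $m$, $C_0$ and the $C^m$ norm. If $k$ is an integer, a classical solution also exists for $m=k+1$.

(2) There are such data, lying in $C^m[0,1]$ for every noninteger $m\le k+1$, for which every bounded entropy solution loses the physical vacuum condition at once: $p/y$ is essentially unbounded on $\{0<t<T,\ \rho>0\}$ for every $T>0$.
\end{corollary}

\begin{remark}
Since the conditions of Theorem \ref{T1} are necessary, they hold for the data of \cite{JM1}. For $\gamma=\frac53$ and $\gamma=\frac75$, Corollary \ref{C} asks for $C^3$ and $C^4$ data. Now take $\partial_\xi u_0=\M g$ near $0$, where $g$ is continuous, $g(0)=0$, and $g$ lies in no $H^\eps$ on any interval. These data are covered by Theorem \ref{T2}, although they lie in no $H^{k+1+\eps}_{\rm loc}$. This is half a derivative below scaling and three halves below the threshold of \cite{IT}.
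\end{remark}

\begin{remark}
As in the main theorem of \cite{JM1}, there is no damping in \eqref{lag}, and our proofs use this. The necessity in Theorem \ref{T1} concerns shock-free solutions. We do not classify the data for which a solution with shocks keeps $\phi/\xi$ bounded above and below.
\end{remark}

The proof has three ingredients. First, the bounds on $\phi/\xi$ alone force the incoming characteristics to focus exactly at the vacuum. This gives (b), and a singular entropy then identifies $\tau$ with the inverse function of the boundary velocity. Second, the problem is linear in characteristic coordinates, and a maximum principle shows that (a)--(c) prevent characteristics from crossing. Third, near the vacuum the solution is the gradient of the Legendre transform of a convex entropy. The relative entropy built on that entropy has no error term there, so no bound on $u_x$ is needed.

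Section \ref{S3} collects explicit solutions. Section \ref{S4} contains the a priori estimates, which give the necessity in Theorem \ref{T1}. Section \ref{S5} studies the linear problem, and Section \ref{S6} completes the proof of Theorem \ref{T1}. Sections \ref{S7}, \ref{S8} and \ref{S9} prove Theorem \ref{T2}, Theorem \ref{T3} and Corollary \ref{C}.

\section{Preliminaries}\label{S3}

We write $f\lesssim g$ for $f\le Cg$, and $f\sim g$ if also $g\lesssim f$. We put $f^\pm=\max(\pm f,0)$. Standard facts on H\"older and Besov spaces can be found in \cite{Tr}.

\subsection{Solutions away from the vacuum}\label{away}

Where $\phi$ is bounded below, \eqref{rs} is strictly hyperbolic, and the wall can be removed by reflection in $y$. We use the classical local theory \cite{HW,LiYu}. Data in $C^1$ have a $C^1$ solution for a time that depends only on their norm and on $\inf\phi_0$. The modulus of continuity of its derivatives is controlled by that of the data, so it depends continuously on the data in $C^1$. By approximation, Lipschitz data have a Lipschitz solution. Two Lipschitz solutions with the same data on an interval agree in the domain of determinacy of that interval for either one. This follows from Gronwall's inequality along its characteristics.

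\subsection{Model solutions}

Let $d\nu=c_k(1-\theta^2)^{k-1}d\theta$ on $(-1,1)$, with $c_k=1/(\kappa\Gamma(k))$, so that $\nu$ has mass one. We write $\av{\cdot}$ for integration against $\nu$, functions of one variable being evaluated at $u+\theta\phi$. For $\psi\in C^{1,1}_{\rm loc}(\R)$ and $\sigma=\psi''$, define functions of $(u,\phi)$, or of $(r,s)$, by
\[
t_\psi=-\av{\psi'},\qquad y_\psi=\mu\av{\theta\psi'},\qquad A=\av{(1-\theta)\sigma},\qquad B=\av{(1+\theta)\sigma}.
\]
Equivalently,
\begin{equation}\label{AB}
\mu A=c_k\int_s^r\sigma(v)(r-v)^k(v-s)^{k-1}dv,\qquad \mu B=c_k\int_s^r\sigma(v)(r-v)^{k-1}(v-s)^kdv .
\end{equation}
The functions $A,B$ are continuous for $\phi>0$. An integration by parts gives
\begin{equation}\label{mass}
(2k+1)y_\psi=\phi^{2k+1}\frac{\av{(1-\theta^2)\sigma}}{\av{1-\theta^2}},\qquad \av{1-\theta^2}=\frac{2k}{2k+1}.
\end{equation}
Hence $\partial_uy_\psi=\mu\av{\theta\sigma}$ and $\partial_\phi y_\psi=\mu\av\sigma$, and we obtain
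\begin{equation}\label{hod}
dt_\psi=-\tfrac12(B\,dr+A\,ds),\qquad dy_\psi=\tfrac\mu2(B\,dr-A\,ds).
\end{equation}

\begin{lemma}\label{model}
Let $\sigma$ be bounded, positive a.e., and bounded away from zero outside a compact set. Then $(u,\phi)\mapsto(t_\psi,y_\psi)$ is a homeomorphism of $\R\times[0,\infty)$ and a $C^1$ diffeomorphism of its interior. The inverse map, which we call the model solution of $\psi$, solves \eqref{rs}, and
\begin{equation}\label{ode}
r_t=-\frac1B,\qquad s_t=-\frac1A,\qquad r_\xi=\frac{(\xi/\phi)^{2k}}{B},\qquad s_\xi=-\frac{(\xi/\phi)^{2k}}{A}.
\end{equation}
If $\sigma\sim1$, then $\phi\sim\xi$ and $r_\xi\sim-s_\xi\sim1$. If in addition $\sigma$ is continuous, the solution is $C^1$ up to $\xi=0$, and it depends continuously in $C^1_{\rm loc}$ on $(\sigma,\psi'(0))\in L^\infty\times\R$.
\end{lemma}

\begin{proof}
By \eqref{hod} the Jacobian with respect to $(r,s)$ is $\mu AB/2>0$. By \eqref{mass}, $y_\psi$ vanishes only for $\phi=0$, and it tends to infinity with $\phi$, uniformly in $u$. Moreover $|t_\psi+\psi'(u)|\le\phi\|\sigma\|_{L^\infty}$, and $\psi'$ is a homeomorphism of $\R$. So the map is proper, both on the closed and on the open half-plane, and bijective on the boundary. A proper local diffeomorphism of the open half-plane is a diffeomorphism. Inverting \eqref{hod} gives \eqref{ode} and \eqref{rs}. The remaining claims hold because $A$, $B$ and $(\xi/\phi)^{2k+1}$ are averages of $\sigma$ over $[s,r]$.
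\end{proof}

\begin{lemma}\label{reg}
On compact subsets of $\{\phi>0\}$ we have $\|(A,B)\|_{C^m}\lesssim\|\sigma\|_{B^0_{\infty,\infty}}$ for noninteger $m\in(0,k]$. If $\sigma$ is continuous, then $\|(A,B)\|_{C^k}\lesssim\|\sigma\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Let $\sigma_l$ be the Littlewood--Paley piece of $\sigma$ at frequency $2^l$. A derivative of order $j$ of its contribution has the form $\av{P(\theta)\sigma_l^{(j)}}$ with $P$ a polynomial. Since $P(\theta)(1-\theta^2)_+^{k-1}\in B^k_{1,\infty}(\R)$, this is $O(2^{l(j-k)}\|\sigma_l\|_{L^\infty})$. The first claim follows, and so does the second for noninteger $k$. For integer $k$, differentiate \eqref{AB} $k$ times.
\end{proof}

\subsection{A singular entropy}

For $\zeta\in C_c^\infty(\R)$ and $\phi>0$ put
\[
E=\kappa\int Y_{1-k}(s-v)(r-v)^{-k}\zeta(v)\,dv=\kappa\int_0^\infty Y_{1-k}(z^2-\phi^2)\,\zeta(u-z)\,dz .
\]
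This function is smooth, and it vanishes for $s\le\inf\operatorname{supp}\zeta$. It is smooth up to $\phi=0$ at the points where $u>\sup\operatorname{supp}\zeta$. For $\zeta$ supported in $(s_0(\delta),v_0)$, the meaning of \eqref{tau} is $\int\tau\zeta\,dv=\int_0^\delta E(r_0,s_0)\xi^{2k}d\xi$. Therefore
\begin{equation}\label{tauE}
-\int\tau'\zeta\,dv=\int_0^\delta E_u(r_0,s_0)\,\xi^{2k}\,d\xi .
\end{equation}

\begin{lemma}\label{E}
We have $(\mu E_\phi)_\phi=\mu E_{uu}$, that is, $E_{rs}=\frac k{2\phi}(E_r-E_s)$. As $\phi\to0$, $\mu E_\phi\to-\zeta(u)$ locally uniformly in $u$.
\end{lemma}

\begin{proof}
The operator $\partial_z^2-\partial_\phi^2-\frac{2k}\phi\partial_\phi$ maps $Y_{1-k}(q)$, $q=z^2-\phi^2$, to $4(qY_{-k}'+(k+1)Y_{-k})$. This vanishes by homogeneity, which proves the equation. Let $n=\lceil k\rceil$. Integrating by parts $n$ times and putting $z=\phi\lambda$, we find
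\[
e:=\phi^{2k-1}E=\kappa\int_1^\infty Y_{n+1-k}(\lambda^2-1)\Big(-\partial_\lambda\frac1{2\lambda}\Big)^n\big[\zeta(u-\phi\lambda)\big]\,d\lambda .
\]
The integrand, and its image under $\phi\partial_\phi$, are $O(\lambda^{-2k})$ uniformly in $\phi$ and locally uniformly in $u$. Since $2k>1$, dominated convergence and a Beta integral give
\[
\phi e_\phi\to0,\qquad e\to\kappa\,\frac{\Gamma(k-\frac12)}{2\sqrt\pi}\,\zeta(u)=\frac{\zeta(u)}{2k-1}.
\]
Finally, $\mu E_\phi=\phi e_\phi-(2k-1)e$.
\end{proof}

\begin{lemma}\label{abel}
Let $\sigma$ and $\hat A$ be bounded functions on $(s_1,v_1)$. Suppose that
\[
\int_{s_1}^{v_1}(\mu E_s)(v_1,s)\,\hat A(s)\,ds=\int\sigma\zeta\,dv\qquad\text{for all }\zeta\in C_c^\infty(s_1,v_1).
\]
Then $\hat A(s)=A(v_1,s)$ a.e., where $A(r,s)$ is given by \eqref{AB}.
\end{lemma}

\begin{proof}
Take $v_1=0$, and write $\check Y_\lambda(z)=Y_\lambda(-z)$. On the line $r=0$,
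\[
E_s=\kappa\,Y_{-k}*(|v|^{-k}\zeta),\qquad \mu A=\kappa^{-1}\,\check Y_k*(|v|^k\sigma1_{(s_1,0)}).
\]
So $A(0,\cdot)$ satisfies the same identity as $\hat A$. Let $g=\mu(\hat A-A)1_{(s_1,0)}$. The restriction of $\check Y_{-k}*g$ to $(s_1,\infty)$ is then supported at $0$. Convolving with $\check Y_k$, we see that on $(s_1,0)$ the function $g$ is a finite combination of the powers $|s|^{k-j}$, $j\ge1$. Since $g=O(|s|^{2k})$, it vanishes.
\end{proof}

\section{A priori estimates}\label{S4}

Let a strong solution on $[0,T]$ be given. Choose $\Lambda_0$ with $(\xi/\phi)^{2k}\le\Lambda_0$, and let
\[
\cD=\{(t,\xi):\ t\ge0,\ 0\le\xi<1,\ t+\Lambda_0\xi<T\}.
\]
An incoming characteristic that starts in $\cD$ stays there until it reaches $\xi=0$.

\begin{proposition}\label{riccati}
We have $-s_t\sim1$ and $-s_\xi\sim1$ a.e.\ in $\cD$. The data satisfy (a) and (b).
\end{proposition}

\begin{proof}
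Let $t=\Theta(\lambda,y)$, with $\Theta_y=\pm1/\mu$, be a family of characteristics labeled by their intersection with a transversal segment. Let $w$ be the invariant that they carry, $w^*$ the other one, and $J=\Theta_\lambda$. For $y>0$ the map $(\lambda,y)\mapsto(\Theta,y)$ is locally bi-Lipschitz. So the chain rule applies a.e., $w$ depends only on $\lambda$, and for a.e.\ $\lambda$ we may differentiate the integral equation for $\Theta$. This gives $J_y=-\frac k{\phi\mu}(w_t-w^*_t)J$. Along the curve $d\phi/dy=-w_t^*/\mu$, and $w_tJ=w_\lambda$. Hence
\begin{equation}\label{J}
\partial_y(\phi^kJ)=-k\phi^{-k-1}w_\lambda .
\end{equation}

Fix $\xi_1$, and label the incoming characteristics by the time $\lambda\in(0,T-\Lambda_0\xi_1)$ at which they cross $\xi=\xi_1$. Then $J\ge0$ and $\int J\,d\lambda\le T$. Since $\phi\sim\xi$, the right side of \eqref{J} is integrable down to $y=0$, and
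\[
\phi^kJ=J_0(\lambda)-s_t(\lambda,\xi_1)\,I,\qquad I=k\int_0^y\phi^{-k-1}dy'\sim\xi^k .
\]
Here $J_0=\lim_{y\to0}\phi^kJ\ge0$. Integration in $\lambda$ at a fixed $\xi$ gives $\int J_0\,d\lambda=O(\xi^k)$. Letting $\xi\to0$ we obtain $J_0=0$ a.e. At $\xi=\xi_1$ we have $J=1$, so $-s_t=\phi^k/I\sim1$, with constants independent of $\xi_1$. By the equation, $-s_\xi\sim1$. The resulting bounds on difference quotients hold at $t=0$ by continuity. This is (b).

Next label the outgoing characteristics by their initial mass coordinate $\lambda$. Then $J\le0$, and $J=-1/\mu$ at $y=\lambda$. Fix a small $y_1$. For $\lambda<y_1/2$ the curve reaches $y_1$ before time $T$, and there \eqref{J} gives
\[
0\ge\phi^kJ=-\phi_0^{-k}-k\,\partial_yr_0\int_\lambda^{y_1}\phi^{-k-1}dy .
\]
The integral is bounded below. So $\partial_\xi r_0=\xi^{2k}\partial_yr_0\ge-C\xi^k$, which is (a).
\end{proof}

It follows that $s$, and with it $u=s+\phi$ and $r$, are continuous on $\cD$. The function $t\mapsto u(t,0)$ is decreasing and bi-Lipschitz on $[0,T)$, and $u(0,0)=v_0$. Define $\sigma\sim1$ on its range by
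\begin{equation}\label{sigma}
t=\int_{u(t,0)}^{v_0}\sigma\,dv .
\end{equation}
Put $\sigma=1$ elsewhere, and let $\psi''=\sigma$, $\psi'(v_0)=0$.

\begin{proposition}\label{rep}
(1) For small $\delta$ we have $-\tau'=\sigma$ on $(s_0(\delta),v_0)$. In particular (c) holds.

(2) Suppose that the backward outgoing characteristic from $P\in\cD$ reaches $\xi=0$ at a time $t_1\ge0$. Then at $P$ the solution equals the model solution of $\psi$.
\end{proposition}

\begin{proof}
By \eqref{lag} and Lemma \ref{E}, $\partial_t(E_u)+\partial_y(\mu E_\phi)=0$. So the form
\begin{equation}\label{omega}
\omega=E_u\,dy-\mu E_\phi\,dt
\end{equation}
is closed for $\xi>0$. Let $\mathcal C$ be the outgoing characteristic from $(t_1,0)$ to $P$. Alternatively, let $t_1=0$, $P=(0,\delta)$, and let $\mathcal C$ be the initial segment. Put $v_1=u(t_1,0)$ and take $\zeta\in C_c^\infty(s(P),v_1)$. Apply Stokes' theorem to the region bounded by $\mathcal C$, the line $\xi=\eps$ and the incoming characteristic from $P$. On the last curve $\omega=0$. Letting $\eps\to0$, Lemma \ref{E} gives
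\[
\int_{\mathcal C}\omega=\int\zeta(u(t,0))\,dt=\int\sigma\zeta\,dv .
\]
For the initial segment this is (1), by \eqref{tauE}.

On the outgoing characteristic, $r=v_1$ and $dy=\mu\,dt$, so $\omega=2\mu E_s\,dt$. By Proposition \ref{riccati}, $t$ is a Lipschitz function of $s$ along it. Lemma \ref{abel} gives $-2\,dt/ds=A(v_1,s)$. By \eqref{hod}, $t-t_\psi(r,s)$ and $y-y_\psi(r,s)$ are then constant on $\mathcal C$. Both vanish at $(t_1,0)$, which proves (2).
\end{proof}

\section{The linear problem in characteristic coordinates}\label{S5}

We now assume (a)--(c). The construction takes place near $\xi=0$, where we may add a constant to $u$, so we take $v_0=0$. Let $\sigma=-\tau'$ on $(s_0(\delta),0)$ and $\sigma=1$ elsewhere, and let $\psi''=\sigma$, $\psi'(0)=0$. The constants below do not grow when $\delta$ is decreased.

For $0<\alpha\le\beta\le\delta$, the point $(\alpha,\beta)$ stands for the intersection of the outgoing characteristic from $\xi=\alpha$ with the incoming one from $\xi=\beta$. Thus $r=r_0(\alpha)$ and $s=s_0(\beta)$. Put $R=r_0'(\alpha)$ and $S=-s_0'(\beta)\sim1$. By \eqref{data}, (a) and (b),
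\begin{equation}\label{coef}
\phi=\phi_0(\alpha)+\frac{s_0(\alpha)-s_0(\beta)}2\sim\beta,\qquad \int_0^\beta|R|\,d\alpha=r_0(\beta)+2\int_0^\beta R^-d\alpha\lesssim\beta .
\end{equation}
The unknowns $a$ and $b$, which will be $t_\beta$ and $-t_\alpha$, are to solve
\begin{equation}\label{ab}
a_\alpha=-b_\beta=\frac k{2\phi}(Sb-Ra),\qquad a=b=\frac12\Big(\frac\xi{\phi_0}\Big)^{2k}\quad\text{on }\alpha=\beta=\xi .
\end{equation}
Let $\tilde a=\phi^ka$, $\tilde b=\phi^kb$ and $h(\xi)=\frac12\xi^{2k}\phi_0^{-k}\sim\xi^k$. Since $\phi_\alpha=R/2$ and $\phi_\beta=S/2$, the problem \eqref{ab} is equivalent to
\begin{equation}\label{volt}
\tilde a=h(\beta)-S\int_\alpha^\beta\frac{k\tilde b}{2\phi}(\alpha',\beta)\,d\alpha',\qquad \tilde b=h(\alpha)+RG,\qquad G=\int_\alpha^\beta\frac{k\tilde a}{2\phi}(\alpha,\beta')\,d\beta' .
\end{equation}
On $\{\alpha\ge\eps\}$ this is a Volterra system with bounded coefficients, so iteration gives a unique bounded solution there. The function $a$ is locally Lipschitz in $\alpha$, and $b$ is Lipschitz in $\beta$. Together with Fubini's theorem this justifies the integrations below.

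\begin{lemma}\label{upper}
We have $\int_0^\beta|b|\,d\alpha\lesssim\beta$ and $|a|\lesssim1$, and the limit $a(0,\beta)=\lim_{\alpha\to0}a(\alpha,\beta)$ exists.
\end{lemma}

\begin{proof}
Fix $\beta$ and let $\cE(\alpha)=\int_\alpha^\beta\tilde a^2S^{-1}d\beta'$. By \eqref{volt},
\[
\cE'=-\frac{h(\alpha)^2}{S(\alpha)}+2h(\alpha)G+RG^2,\qquad G=G(\alpha,\beta).
\]
By \eqref{coef} and the Cauchy--Schwarz inequality, $G^2\lesssim\cE/\alpha$. Using $R^-\lesssim\alpha^k$ and $k>\frac12$, we get
\[
-\cE'+|R|G^2\lesssim\alpha^{2k}+\alpha^{k-\frac12}\cE^{\frac12}+\alpha^{k-1}\cE\lesssim\beta^{2k}+(\beta^{-1}+\alpha^{k-1})\cE .
\]
Since $\cE(\beta)=0$, Gronwall's inequality yields $\sup\cE+\int_0^\beta|R|G^2d\alpha\lesssim\beta^{2k+1}$. With \eqref{coef} this gives $\int_0^\beta|RG|\,d\alpha\lesssim\beta^{k+1}$, which proves the bound for $b$. The claims on $a$ follow from the first equation in \eqref{volt}.
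\end{proof}

By \eqref{ab},
\begin{equation}\label{mua}
(\mu a)_\alpha=(\mu b)_\beta=\frac{k\mu}{2\phi}(Sb+Ra).
\end{equation}
Hence the functions
\[
t=\int_\alpha^\beta a\,d\beta',\qquad y=\frac{\alpha^{2k+1}}{2k+1}+\int_\alpha^\beta\mu a\,d\beta',
\]
which are continuous up to $\alpha=0$, satisfy
\begin{equation}\label{ty}
dt=-b\,d\alpha+a\,d\beta,\qquad dy=\mu(b\,d\alpha+a\,d\beta).
\end{equation}
So far we have used only (a) and (b). Condition (c) enters through the next lemma.

\begin{lemma}\label{match}
For a.e.\ $\beta$ we have $a(0,\beta)=\frac12S\,A(0,s_0(\beta))\sim1$.
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty(s_0(\delta),0)$. The form \eqref{omega} is now $\omega=2\mu(bE_r\,d\alpha+aE_s\,d\beta)$. It is closed by \eqref{mua} and Lemma \ref{E}, and it vanishes on $\beta=\delta$. Stokes' theorem on $\{\eps\le\alpha\le\beta\le\delta\}$ gives
\[
\int_\eps^\delta E_u(r_0,s_0)\,\xi^{2k}d\xi=\int_\eps^\delta(2\mu aE_s)(\eps,\beta)\,d\beta .
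\]
By \eqref{coef}, $(r,s)$ approaches $\{\phi=0\}$ only at the origin, where $E$ is smooth. So the integrands are bounded and we may let $\eps\to0$. By \eqref{tauE}, Lemma \ref{abel} applies with $\hat A=2a(0,\cdot)/S$.
\end{proof}

\begin{proposition}\label{pos}
If $\delta$ is small, then
\begin{equation}\label{absize}
a\sim1,\qquad b\sim\beta^{-k}\big(\alpha^k+R^+(\beta^k-\alpha^k)\big).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{upper}, $|G|\lesssim\beta^k$. Where $R<0$ we therefore have $|RG|\lesssim\alpha^k\delta^k$, so $\tilde b\sim\alpha^k$ if $\delta$ is small. In particular $b^-=0$ there. For either sign of $R$, \eqref{ab} now gives
\[
\partial_\alpha a^-\le\frac k{2\phi}(Sb^--Ra^-),\qquad \partial_\beta b^-\le\frac k{2\phi}(R^+a^--Sb^-).
\]
Adding, we obtain $\partial_\alpha a^-+\partial_\beta b^-\le C\alpha^{k-1}a^-$. Both $a^-$ and $b^-$ vanish on the diagonal. So $D(\alpha)=\int_\alpha^\delta a^-d\beta$ satisfies $D'\le C\alpha^{k-1}D$. By Lemmas \ref{upper} and \ref{match}, $D(0+)=0$. Hence $D=0$ and $a\ge0$. It follows that $G\ge0$ and $b>0$, so $\tilde a$ increases with $\alpha$. Lemma \ref{match} then gives $a\sim1$. Thus $G\sim\beta^k-\alpha^k$, and \eqref{absize} follows.
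\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S6}

The necessity of (a)--(c) and the formula for $\dot\ell$ are contained in Propositions \ref{riccati} and \ref{rep} and in \eqref{sigma}.

\subsection{Existence}\label{exist}

We extend the functions of Section \ref{S5} to
\[
\Omega=\{(\alpha,\beta):\ 0\le\beta\le\delta,\ s_0(\beta)\le\alpha\le\beta\}.
\]
For $\alpha\le0$ put $r=\alpha$, $s=s_0(\beta)$, $t=t_\psi(r,s)$ and $y=y_\psi(r,s)$. By \eqref{hod}, the relations \eqref{ty} hold there with $b=B/2\sim1$ and $a=SA/2\sim1$. By Lemma \ref{match}, $t$ and $y$ are continuous across $\alpha=0$.

The function $y$ is strictly increasing in both variables, while $t$ is strictly decreasing in $\alpha$ and strictly increasing in $\beta$. Any two points of $\Omega$ are joined in $\Omega$ by one vertical and one horizontal segment. So $(t,y)$ is injective on $\Omega$, and $t,y>0$ in the interior. The side $\alpha=\beta$ is mapped to $\{t=0,\ \xi=\beta\}$, and the side $\alpha=s_0(\beta)$ into $\{\xi=0\}$. By invariance of domain, the image contains a rectangle $[0,T]\times[0,3\delta_1]$ of the $(t,\xi)$ plane.

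For $\alpha\le0$ we have $\phi\sim\xi$ by \eqref{mass}. For $\alpha>0$ we have $y(0,\beta)\le y\le y(\beta,\beta)$, so $\xi\sim\beta\sim\phi$.

For $\alpha>0$ replace $\alpha$ by the label $\hat\alpha$ with $d\hat\alpha=(\alpha^k+|R|)\,d\alpha$ and $\hat\alpha(0)=0$. For $\alpha\le0$ put $\hat\alpha=\alpha$. Then $r$ is Lipschitz in $\hat\alpha$. On $\{\alpha>0,\ \beta\ge\eps\}$, \eqref{absize} shows that $b\sim\alpha^k+|R|$ with constants depending on $\eps$; for $\alpha\ge\eps/2$ this uses that $R$ is bounded there. So $(\hat\alpha,\beta)\mapsto(t,y)$ is locally bi-Lipschitz on $\{\phi>0\}$, and $r,s$ are Lipschitz functions of $(t,\xi)$ for $\xi\ge\eps$. From \eqref{ty},
\begin{equation}\label{inv}
dy-\mu\,dt=2\mu b\,d\alpha,\qquad dy+\mu\,dt=2\mu a\,d\beta .
\end{equation}
Since $r$ depends only on $\alpha$ and $s$ only on $\beta$, they solve \eqref{rs}.

After decreasing $T$, Section \ref{away} provides a Lipschitz solution on $[0,T]\times[\delta_1,1]$ that agrees with this one near $\xi=2\delta_1$. Together they form a strong solution.

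\subsection{Uniqueness}

Take two strong solutions with the same data and a point $P$ with small time coordinate. Suppose that for one of them the backward outgoing characteristic from $P$ meets $t=0$ at some $\xi>0$. Then $P$ lies in a domain of determinacy away from the vacuum, and the solutions agree at $P$.

Otherwise Proposition \ref{rep} applies to both. Their values at $P$ then lie in $\{s_0(\delta)<s\le r\le v_0\}$, where $t_\psi$ and $y_\psi$ depend only on $\tau'$, and hence only on the data. By the injectivity in Lemma \ref{model} these values agree. So the solutions coincide for a short time. The argument can be restarted at any time before $T$, and they coincide on $[0,T]$. \qed

\section{Proof of Theorem \ref{T2}}\label{S7}

We combine the two invariants into one function on $[-\delta,\delta]$:
\[
W(\xi)=r(\xi),\quad W(-\xi)=s(\xi)\quad(\xi\ge0),\qquad w=W',\quad w(\pm\xi)=\phi_\xi\pm u_\xi .
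\]
In this section $Z=\M(C[-\delta,\delta])$. Since $\M g(0)=g(0)$, we have $w\in Z$ exactly when $\phi_\xi,u_\xi\in Z[0,\delta]$ and $u_\xi(0)=0$. Let $N=\lfloor k\rfloor+1$, and let $\|f\|_m$ be the sum of the $C^m$ norms of the functions $z\mapsto f(\pm e^z)$ on $(-\infty,\log\delta]$. By scaling, the constants in the next three lemmas do not depend on $\delta$.

\subsection{Abel operators}

\begin{lemma}\label{emb}
(1) $\|f\|_k\lesssim\|f\|_Z$.

(2) Let $m>k$, $\lambda>-1$, $f\in C[0,\delta]$ and $\|f\|_m<\infty$. Then there is a unique $g\in C[0,\delta]$ with $f(\xi)=\int_0^1g(\theta\xi)\theta^\lambda(1-\theta)^{k-1}d\theta$, and $\|g\|_{L^\infty}\lesssim\|f\|_m$. In particular $\|f\|_Z\lesssim\|f\|_m$.
\end{lemma}

\begin{proof}
In the variable $z=\log|\xi|$, $\M$ is convolution with $ke^{-z}(1-e^{-z})^{k-1}1_{z>0}$. This kernel lies in $B^k_{1,\infty}$, and for integer $k$ its $k$-th derivative is a finite measure. This gives (1).

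The equation in (2) is $\xi^{k+\lambda}f=\Gamma(k)Y_k*(\xi^\lambda g)$, so $g$ is unique. Write $Y_{N-k}*(\xi^{k+\lambda}f)=\xi^{N+\lambda}f_1$. In the variable $z$, $f_1$ is the one-sided convolution of $f$ with a kernel in $B^{N-k}_{1,\infty}$. Hence $\|f_1\|_{m'}\lesssim\|f\|_m$ for some $m'>N$. Also $f_1$ has a limit at $\xi=0$, so by interpolation $(\xi\partial_\xi)^jf_1\to0$ there for $1\le j\le N$. Therefore $g=\Gamma(k)^{-1}\xi^{-\lambda}\partial_\xi^N(\xi^{N+\lambda}f_1)$ is continuous and obeys the bound. As $\lambda>-1$, we have $\Gamma(k)Y_N*(\xi^\lambda g)=\xi^{N+\lambda}f_1$. Convolution with $Y_{k-N}$ gives the equation.
\end{proof}

Let $L$ denote $\xi\partial_\xi$ at fixed $\xi'=\theta\xi$. A \emph{kernel of size $M$} is a continuous function $K(\xi,\theta)$ on $[-\delta,\delta]\times[-1,1]$ such that
\[
|K|\le M,\qquad |L^jK|\le M(1-|\theta|)^{\frac12-j}\quad\text{for }\xi\ne0,\ |\theta|<1,\ 1\le j\le N .
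\]
Products and smooth functions of kernels are kernels. Put
\[
\cP[K]g(\xi)=\int_{-1}^1K(\xi,\theta)\,g(\theta\xi)\,(1+\theta)\,d\nu(\theta).
\]

\begin{lemma}\label{ker}
There are $m>k$ and $\eps>0$, depending only on $k$, with the following property. For every kernel $K$ of size $M$ and every $g\in C[-\delta,\delta]$,
\begin{equation}\label{split}
\cP[K]g=\frac{2^kc_k}k\,\M\big(K(\cdot,1)g\big)+f,\qquad f\in C[-\delta,\delta],\quad\|f\|_m\lesssim M\|g\|_{L^\infty},
\end{equation}
and $\|\cP[K]g\|_Z\lesssim M^{1-\eps}\|K\|_{L^\infty}^\eps\|g\|_{L^\infty}$.
\end{lemma}

\begin{proof}
The remainder $f$ is continuous by dominated convergence. It is the integral over $|\xi'|<|\xi|$ of $g(\xi')$ against
\[
c_k|\xi|^{-1}(1-\theta)^{k-1}\big[(1+\theta)^kK(\xi,\theta)-2^k1_{\theta>0}K(\xi',1)\big].
\]
Integrating $LK$ shows that the bracket is $O(M(1-\theta)^{1/2})$ near $\theta=1$. So $L^j$ of this expression is $O(M|\xi|^{-1}(1-|\theta|)^{k-\frac12-j})$ for $0\le j\le N$.

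Take the $N$-th difference of $f$ in $z$, with a small step $h$. The region $1-|\theta|\lesssim h$ contributes $O(Mh^{k+\frac12}\|g\|_{L^\infty})$. The rest contributes at most a multiple of $Mh^N\|g\|_{L^\infty}\int_h^1x^{k-\frac12-N}dx$. This proves \eqref{split} for any $m$ with $k<m<\min(N,k+\frac12)$.

Clearly $\|f\|_{L^\infty}\lesssim\|K\|_{L^\infty}\|g\|_{L^\infty}$. The last claim follows by interpolating to an exponent between $k$ and $m$ and using Lemma \ref{emb}(2).
\end{proof}

For a positive $w\in C[-\delta,\delta]$ let $[w]_{\xi_1,\xi_2}$ be its mean value between $\xi_1$ and $\xi_2$, and put
\[
\cP_w=\cP[K_w],\qquad K_w(\xi,\theta)=[w]_{\theta\xi,\xi}^{k-1}\,[w]_{-\xi,\theta\xi}^{k}.
\]

\begin{lemma}\label{alg}
(1) $\cP_1$ is an isomorphism from $C[-\delta,\delta]$ onto $Z$.

(2) If $f\in Z$ has no zeros, then $1/f\in Z$, and the map $f\mapsto1/f$ is continuous.

(3) On a set of positive $w$ with $\|w\|_k+\|1/w\|_{L^\infty}$ bounded, $\cP_w:C[-\delta,\delta]\to Z$ is bounded and $\|\cP_w-\cP_{\tilde w}\|\lesssim\|w-\tilde w\|_{L^\infty}^\eps$.
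\end{lemma}

\begin{proof}
(1) $\cP_1$ preserves parity. In the variable $\xi^2$ it is $c_k$ times the operator of Lemma \ref{emb}(2), with $\lambda=-\frac12$ on even functions and $\lambda=0$ on odd ones. So it is injective, and its range contains every continuous $f$ with $\|f\|_m<\infty$ for some $m>k$. By \eqref{split} with $K=1$, the range contains every $\M g$.

(2) Split the double integral $\M g_1\cdot\M g_2$ along the diagonal. This gives $\cP[K]g_1$ and a symmetric term, where
\[
K(\xi,\theta)=\frac{k^2}{c_k}(1+\theta)^{-k}\int_0^{\theta}(1-\lambda)^{k-1}g_2(\lambda\xi)\,d\lambda\quad(\theta\ge0),\qquad K=0\quad(\theta<0).
\]
Taking $\lambda\xi$ as the variable of integration, we find $|L^jK|\lesssim\|g_2\|_{L^\infty}\int_0^\theta(1-\lambda)^{k-1-j}d\lambda$. Since $k>\frac12$, $K$ is a kernel of size $O(\|g_2\|_{L^\infty})$. So $Z$ is a Banach algebra under an equivalent norm. Polynomials are dense in it, and $(\xi-z)^{-1}\in Z$ for complex $z\notin[-\delta,\delta]$ by Lemma \ref{emb}. Hence its characters are the point evaluations, and (2) follows from Gelfand's theorem.

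(3) By Lemma \ref{ker} it suffices to show that the two mean values are kernels of bounded size. By symmetry and scaling we consider $[w]_{\xi',\xi}$ near $\xi=1$. For $\xi'\le\frac12$ its first $N$ derivatives in $\xi$ are bounded, since $N-1\le k$. For $\xi'>\frac12$ it equals $w(\xi')+(\xi-\xi')^{-1}\Phi(\xi)$, where $\Phi(\xi)=\int_{\xi'}^\xi(w-w(\xi'))$. There $w$ is bounded in $C^{1/2}\cap C^{N-1}$, so $|\Phi^{(j)}|\lesssim(\xi-\xi')^{\frac32-j}$ for $0\le j\le N$. Leibniz' rule finishes the proof.
\end{proof}

\subsection{Regularity of model solutions}

Let $W'=w>0$ be continuous, let $\sigma$ be continuous, and put $g=\sigma(W)w$. Substituting $v=W(\pm\theta\xi)$ in \eqref{AB}, we find at $(r,s)=(W(\xi),W(-\xi))$, $\xi>0$, that
\begin{equation}\label{PAB}
\mu B=\xi^{2k}\,\cP_wg(\xi),\qquad \mu A=\xi^{2k}\,\cP_wg(-\xi).
\end{equation}

\begin{lemma}\label{persist}
Let $\sigma\sim1$ be continuous. At each time $t$ the model solution has $w\in Z$, and $w\in Z$ depends continuously on $(t,\sigma,\psi'(0))\in\R\times L^\infty\times\R$.
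\end{lemma}

\begin{proof}
The last two equations of \eqref{ode} are ordinary differential equations in $\xi$. Dividing $r-W(0)$, $s-W(0)$ and $\xi$ by $h$ gives the same equations with $\sigma(W(0)+h\,\cdot)$ in place of $\sigma$. For $\frac12\le\xi/h\le2$ the rescaled trajectory stays in a fixed compact subset of $\{\phi>0\}$. By Lemma \ref{reg} the right sides are bounded in $C^k$ there. So $\|w\|_k$ is bounded in terms of $\sup\sigma$ and $\inf\sigma$.

By \eqref{ode} and \eqref{PAB}, $1/w=\cP_wg$. By Lemma \ref{model}, $w$ and $g$ depend continuously on the parameters in the uniform norm. The claim now follows from Lemma \ref{alg}(3) and (2).
\end{proof}

\subsection{Necessity and sufficiency}

Let a classical solution on $[-T,T]$ be given. The equations at $\xi=0$ and $\xi=1$ give $u_\xi(t,0)=\phi_\xi(t,1)=0$. Apply Proposition \ref{rep}(2) with initial time $-T$. It shows that near $(0,0)$ the solution is a model solution, and $\sigma(u(t,0))=-1/u_t(t,0)$ is continuous. Changing $\sigma$ away from $v_0$, we may assume that it is continuous on $\R$. By Lemma \ref{persist} the data lie in $X^k_\delta$ for small $\delta$.

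Conversely, let the data lie in $X^k_\delta$. Then $w(0)>0$ by \eqref{data}. As $\delta$ decreases, $\|w\|_k$ stays bounded and $\|w-w(0)\|_{L^\infty}\to0$. By Lemma \ref{alg}, $\cP_w$ is then close to $w(0)^{2k-1}\cP_1$, and so it is invertible for small $\delta$. Let
\[
g=\cP_w^{-1}(1/w).
\]
Since $g(0)=w(0)^{-2k}$, we have $g>0$ after decreasing $\delta$ again. Define $\sigma$ by $\sigma(W)w=g$, extend it continuously by constants, and take $\psi'(v_0)=0$. By \eqref{PAB}, $\mu B\,dr=-\mu A\,ds=\xi^{2k}d\xi$ along the curve $(r_0,s_0)$. By \eqref{hod}, $t_\psi=0$ and $y_\psi=\xi^{2k+1}/(2k+1)$ along it. So the model solution takes the given data on $[0,\delta]$. We join it near $\xi=\delta/2$ to the $C^1$ solution of Section \ref{away} and obtain a classical solution on some $[-T,T]$.

By Lemma \ref{alg}, the same $\delta$ works for all nearby data, and $g$, $\sigma$ and $\psi'(0)$ depend continuously on them. The time $T$ can be chosen uniformly. Lemmas \ref{model} and \ref{persist} and Section \ref{away} give continuity into $C([-T,T];X^k_{\delta/4})$. The bounds on $\phi/\xi$ follow from this continuity after shrinking $T$ and the neighborhood. \qed

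\section{Convex duality argument}\label{S8}

Write \eqref{euler} as $U_t+F(U)_x=0$, with $U=(\rho,\rho u)$, $F=(\rho u,\Pi)$ and $\Pi=\rho u^2+p$. The weak entropy pairs of \cite{LPT} are
\[
\eta=\rho\av\psi,\qquad q=\rho\av{(u+\theta c)\psi}=u\eta+\mu\av{\theta\psi}.
\]
They satisfy $q_r=(u+c)\eta_r$ and $q_s=(u-c)\eta_s$. An entropy solution satisfies
\[
\iint\big(\eta(U)\varphi_t+q(U)\varphi_x\big)\,dx\,dt+\int\eta(U_0)\,\varphi(0,x)\,dx\ge0
\]
for all convex $\psi\in C^2$ and all $0\le\varphi\in C_c^\infty([0,T)\times\R)$. By approximation the same holds for all convex $\psi$.

Strong solutions and model solutions satisfy these relations with equality. To see this, multiply $\varphi$ by a cutoff function of $y/\eps$. It is constant along particle paths, and $q-u\eta=O(\mu)$, so the error tends to zero with $\eps$.

For $\psi\in C^{1,1}_{\rm loc}$ and $\rho>0$, the gradient $V=\nabla_U\eta$ is
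\[
V_1=\av\psi+ut_\psi+y_\psi/\rho,\qquad V_2=-t_\psi .
\]
Since $d\av\psi=-t_\psi\,du+\mu^{-1}y_\psi\,d\phi$ and $d(1/\rho)=-\mu^{-1}d\phi$, we find with \eqref{hod} that
\begin{equation}\label{hess}
dV_1=u\,dt_\psi+\frac{dy_\psi}\rho,\qquad dV\cdot dU=\frac\rho2\,(B\,dr^2+A\,ds^2).
\end{equation}
The second formula shows that $\eta$ is convex if $\psi$ is, with a positive definite Hessian where $A,B>0$. In the first we recognize $dx=u\,dt+dy/\rho$. So, with a suitable additive constant in $\psi$, the model solution $\bar U$ of $\psi$ satisfies
\begin{equation}\label{leg}
\nabla\eta(\bar U(t,x))=(x,-t)\quad\text{for }x>\ell(t),\qquad \ell(t)=\min_v\,(\psi(v)+tv).
\end{equation}

\subsection{Relative entropy}

Call $V\in\R^2$ \emph{admissible} for a state $\bar U$ in two cases: if $\bar\rho>0$ and $V=\nabla\eta(\bar U)$, or if $\bar U=0$ and $\psi(v)\ge V_1+V_2v$ for all $v$. Put
\[
H=\eta(U)-\eta(\bar U)-V\cdot(U-\bar U),\qquad Q=q(U)-q(\bar U)-V\cdot(F(U)-F(\bar U)).
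\]

\begin{lemma}\label{flux}
Let $\mathcal K=\{-M\le s\le r\le M\}$ and $\Lambda>\max_{\mathcal K}(|u|+c)$. If $\psi\in C^{1,1}_{\rm loc}$ is convex, $U,\bar U\in\mathcal K$, and $V$ is admissible, then $|Q|\le\Lambda H$.
\end{lemma}

\begin{proof}
If $\bar U=0$, then $(H,Q)$ is the entropy pair of the nonnegative function $\psi-V_1-V_2v$, and the claim is clear.

Let $\bar\rho>0$. As $H$ and $Q$ are linear in $\psi$, we may add $\eps v^2$ and assume that $\eta$ is strictly convex. Subtracting an affine function, we may assume $V=0$. Then $\bar U$ is the unique minimizer of $\eta$, and $\eta(\bar U)<0$. So $\psi(v)<0$ for some $|v|<M$. The function $\Psi=\Lambda\eta\pm q$ is negative at $u=v$ for small $\phi>0$. Hence its minimum over $\mathcal K$ is attained at a state $U_*$ with $\rho_*>0$.

The derivatives $\Psi_r$ and $\Psi_s$ are positive multiples of $\eta_r$ and $\eta_s$. The only constraints near $U_*$ are $r\le M$ and $s\ge-M$. So $U_*$ also satisfies the first order conditions for a minimum of $\eta$ on $\mathcal K$. The set $\mathcal K=\{|\rho u|+\rho\phi\le M\rho\}$ is convex in $U$, so $U_*=\bar U$. Thus $\Psi(U)\ge\Psi(\bar U)$, which is the claim.
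\end{proof}

Let $U$ be a bounded entropy solution and $\bar U$ a strong or model solution. Suppose that their data agree near the base of a trapezoid $\{|x-x_0|\le d-\Lambda t,\ 0\le t\le t_0\}$. Let $V(t,x)$ be admissible, continuous, and locally Lipschitz for $t>0$. Then
\begin{equation}\label{rel}
H_t+Q_x\le\mathcal R:=-V_t\cdot(U-\bar U)-V_x\cdot(F(U)-F(\bar U)).
\end{equation}
The initial conditions and the continuity of $V$ imply that the integral of $H$ over the part of the trapezoid with $t<\eps$ is $o(\eps)$. By Lemma \ref{flux} and Gronwall's inequality, we conclude:
\begin{equation}\label{principle}
\text{if }\mathcal R\le CH\text{ in the trapezoid, then }H=0\text{ a.e.\ in it.}
\end{equation}
There are two cases in which we can compute $\mathcal R$. Where $V=(x,-t)$, the two terms cancel and $\mathcal R=0$. Where $\bar\rho>0$, the symmetry of $\nabla^2\eta\,DF$ gives
\begin{equation}\label{R}
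\mathcal R=-\partial_xV_2\;\Pi(U|\bar U),\qquad \partial_xV_2=\tfrac12(B\bar r_x+A\bar s_x).
\end{equation}
Here $\Pi(U|\bar U)=\Pi(U)-\Pi(\bar U)-\nabla\Pi(\bar U)\cdot(U-\bar U)$, which is nonnegative because $\Pi$ is convex.

\begin{lemma}\label{local}
Suppose that the data of a bounded entropy solution agree near $x=\ell(0)$ with those of a model solution. Then the two solutions agree a.e.\ near $(0,\ell(0))$.
\end{lemma}

\begin{proof}
By \eqref{leg}, $V=(x,-t)$ is admissible on both sides of the boundary. So $H=0$ by \eqref{principle}. In the gas this gives $U=\bar U$, since $A,B>0$. For $x<\ell(t)$ the function $\psi(v)+tv-x$ is positive, so $H=0$ gives $\rho=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Let $\bar U$ be the strong solution. Away from the two vacuum boundaries take $\psi=v^2$, so that $\eta=\rho u^2+(2k-1)p$. In the gas, \eqref{R} gives $\mathcal R\le CH$. In the vacuum we take $V=0$. So $U=\bar U$ in trapezoids over the rest of the initial line, and by symmetry it remains to treat a small trapezoid around $(0,\ell(0))$.

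By Theorem \ref{T1}, $\bar U$ is given there by Section \ref{exist}. After a Galilean transformation, $v_0=0$. The trapezoid consists of the vacuum, the part $\{\alpha\le0\}$, where $\bar U$ is a model solution with $\bar r\le0$, and the part $\Sigma=\{\alpha>0\}$. By hypothesis $R\gtrsim1$, so $b\lesssim R$ by \eqref{absize}. By \eqref{inv}, $\bar r_y=R/(2\mu b)$ and $\bar s_y=-S/(2\mu a)$. Hence in $\Sigma$
\[
\bar r_\xi\gtrsim1,\qquad|\bar s_\xi|\lesssim1,\qquad 0<\bar r\lesssim\xi,\qquad-\bar s\sim\xi\gtrsim t .
\]

We first use $\psi=v_+^{n+2}$ with $n$ large. Outside $\Sigma$ the choice $V=0$ is admissible, and $\mathcal R=0$. In $\Sigma$ we have $v-\bar s\sim\xi$ for $0\le v\le\bar r$. So for this $\psi$, \eqref{AB} gives
\[
\frac AB\lesssim\frac1\xi\,\frac{\int_0^{\bar r}v^n(\bar r-v)^kdv}{\int_0^{\bar r}v^n(\bar r-v)^{k-1}dv}=\frac{k\,\bar r}{(n+k+1)\,\xi}\lesssim\frac1n .
\]
For large $n$, \eqref{R} shows that $\mathcal R\le0$. Hence $H=0$. Since $A,B>0$ in $\Sigma$, we get $U=\bar U$ in $\Sigma$.

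Next we use the function $\psi$ of Section \ref{S5}. Take $V=\nabla\eta(\bar U)$ in the gas and $V=(x,-t)$ in the vacuum. Outside $\Sigma$ we have $V=(x,-t)$ by \eqref{leg}, so $\mathcal R=0$. In $\Sigma$ we have $\mathcal R=0$ because $U=\bar U$. Thus $H=0$, and $U=\bar U$ in the whole trapezoid, as in Lemma \ref{local}. In both steps $V$ is continuous, and it is locally Lipschitz for $t>0$ because $\xi\gtrsim t$ in $\Sigma$.

So $U=\bar U$ for a short time. At any interior time of its interval of existence, a strong solution is a model solution near the boundary, by Proposition \ref{rep}(2). Hence $\bar r_\xi\sim1$ near $\xi=0$ at that time. If $U=\bar U$ up to a time $t_1<T$, then $U$ is an entropy solution with data $\bar U(t_1)$ from that time on, and the argument restarts. This proves $U=\bar U$ on $(0,T)$.

The same observation verifies the hypothesis for solutions that extend to negative times. For a classical solution, $\partial_\xi r_0(0)=\partial_\xi\phi_0(0)>0$. \qed

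\section{Proof of Corollary \ref{C}}\label{S9}

(1) Let $m>k+1$. By Lemma \ref{emb}(2) and the compactness of H\"older embeddings, the data with a given $C_0$ and a given bound in $C^m$ form a relatively compact subset of $X^k_1$. Its closure satisfies \eqref{data}, and finitely many of the neighborhoods of Theorem \ref{T2} cover it. If $k$ is an integer and $f\in C^k[0,1]$, then $f=\M g$ with $g=\partial_\xi^k(\xi^kf)/k!$ continuous.

(2) Take $\chi\in C_c^\infty(-\frac18,\frac18)$ with $0\le\chi\le1$ and $\chi(0)=1$. Let $N_j=2^{j^2}$ and
\[
\sigma=1-\sum_{j\ge1}\Big(1-\frac1j\Big)\chi_j,\qquad \chi_j(v)=\frac1{N_j}\sum_{i=1}^{N_j}\chi\big(2^i(2^jv+1)\big).
\]
The $\chi_j$ have disjoint supports. So $0<\sigma\le1$, $\sigma$ is smooth away from $0$, and $\sigma(-2^{-j})=1/j$. Let $(\phi_0,u_0)$ be the value at $t=0$ of the model solution with $\psi'(0)=0$. By \eqref{ode}, $s_0<0<r_0$ for $\xi>0$.

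Fix a noninteger $m\in(1,k+1]$. On the set $\{|u|\le2\phi,\ \phi\sim h\}$, the functions $A$ and $B$ involve only those $\chi_j$ with $2^{-j}\lesssim h$. For $\lambda\gtrsim1$, the Littlewood--Paley piece of $\chi(\lambda\,\cdot)$ at frequency $2^l$ is $O(\min(2^l/\lambda,\lambda/2^l))$. Summing over $i$, we get $\|\chi_j(h\,\cdot)\|_{B^0_{\infty,\infty}}\lesssim1/N_j$ for these $j$. By Lemma \ref{reg}, after rescaling by $h$, the functions $A-1$ and $B-1$ are $O(h^n)$ in $C^{m-1}$ for every $n$.

By \eqref{ode}, $\phi_0^{2k}\partial_\xi\phi_0=\frac12(A^{-1}+B^{-1})\xi^{2k}$. So $\phi_0=\xi+O(\xi^n)$, and then $u_0=O(\xi^n)$. The right sides of the equations for $r_0-\xi$ and $s_0+\xi$ are smooth functions of $\phi_0/\xi-1$, $A-1$ and $B-1$ that vanish at zero. By induction on the order of differentiation, the $C^m[h/2,2h]$ norm of $(\phi_0-\xi,u_0)$ is $O(h^n)$ for every $n$. Hence the data lie in $C^m[0,1]$, and $\partial_\xi u_0(0)=0$. We modify them on $[\frac12,1]$ by a smooth cutoff so that the conditions at the wall hold.

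By Lemma \ref{local}, every bounded entropy solution with these data equals the model solution near $(0,\ell(0))$. By \eqref{principle} with $V=0$, it vanishes further to the left for small times. The boundary velocity is $-2^{-j}$ at the time $t_j=-\psi'(-2^{-j})$, and $t_j\to0+$. By \eqref{mass}, $p/y\to1/\sigma(-2^{-j})=j$ as $(t,x)\to(t_j,\ell(t_j))$ within the gas. So $p/y$ is essentially unbounded on every interval $0<t<T$. \qed

\begin{thebibliography}{99}\small

\bibitem{Ar} V. I. Arnold, Conditions for nonlinear stability of stationary plane curvilinear flows of an ideal fluid, Dokl. Akad. Nauk SSSR 162 (1965), 975--978.

\bibitem{Av} O.-N. Avadanei, Counterexamples to Strichartz estimates for general irrotational compressible Euler backgrounds and positive estimates for a spherical isotropic background solution, arXiv:2611.19555.

\bibitem{CG} G. F. Carrier and H. P. Greenspan, Water waves of finite amplitude on a sloping beach, J. Fluid Mech. 4 (1958), 97--109.

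\bibitem{CF} R. Courant and K. O. Friedrichs, \emph{Supersonic Flow and Shock Waves}, Interscience, 1948.

\bibitem{CS1} D. Coutand and S. Shkoller, Well-posedness in smooth function spaces for moving-boundary 1-D compressible Euler equations in physical vacuum, Comm. Pure Appl. Math. 64 (2011), 328--366.

\bibitem{CS2} D. Coutand and S. Shkoller, Well-posedness in smooth function spaces for the moving-boundary three-dimensional compressible Euler equations in physical vacuum, Arch. Ration. Mech. Anal. 206 (2012), 515--616.

\bibitem{Da} C. M. Dafermos, The second law of thermodynamics and stability, Arch. Ration. Mech. Anal. 70 (1979), 167--179.

\bibitem{Di} R. J. DiPerna, Uniqueness of solutions to hyperbolic conservation laws, Indiana Univ. Math. J. 28 (1979), 137--188.

\bibitem{GJW} S. S. Ghoshal, A. Jana and E. Wiedemann, Weak-strong uniqueness for the isentropic Euler equations with possible vacuum, arXiv:2103.16560.

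\bibitem{HW} P. Hartman and A. Wintner, On hyperbolic partial differential equations, Amer. J. Math. 74 (1952), 834--864.

\bibitem{IT} M. Ifrim and D. Tataru, The compressible Euler equations in a physical vacuum: a comprehensive Eulerian approach, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 41 (2024), 405--495.

\bibitem{JLM} J. Jang, J. Liu and N. Masmoudi, Gradient blowup of smooth vacuum solutions to 1D compressible Euler equations, arXiv:2605.00407.

\bibitem{JM1} J. Jang and N. Masmoudi, Well-posedness for compressible Euler equations with physical vacuum singularity, Comm. Pure Appl. Math. 62 (2009), 1327--1385.

\bibitem{JM2} J. Jang and N. Masmoudi, Well-posedness of compressible Euler equations in a physical vacuum, Comm. Pure Appl. Math. 68 (2015), 61--111.

\bibitem{Lax} P. D. Lax, Development of singularities of solutions of nonlinear hyperbolic partial differential equations, J. Math. Phys. 5 (1964), 611--613.

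\bibitem{LiYu} T.-T. Li and W.-C. Yu, \emph{Boundary Value Problems for Quasilinear Hyperbolic Systems}, Duke Univ. Math. Series V, 1985.

\bibitem{LPS} P.-L. Lions, B. Perthame and P. E. Souganidis, Existence and stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in Eulerian and Lagrangian coordinates, Comm. Pure Appl. Math. 49 (1996), 599--638.

\bibitem{LPT} P.-L. Lions, B. Perthame and E. Tadmor, Kinetic formulation of the isentropic gas dynamics and $p$-systems, Comm. Math. Phys. 163 (1994), 415--431.

\bibitem{Liu} T.-P. Liu, Compressible flow with damping and vacuum, Japan J. Indust. Appl. Math. 13 (1996), 25--32.

\bibitem{LY} T.-P. Liu and T. Yang, Compressible flow with vacuum and physical singularity, Methods Appl. Anal. 7 (2000), 495--509.

\bibitem{LXZ} T. Luo, Z. Xin and H. Zeng, Well-posedness for the motion of physical vacuum of the three-dimensional compressible Euler equations with or without self-gravitation, Arch. Ration. Mech. Anal. 213 (2014), 763--831.

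\bibitem{MT} A. Moro and S. Trillo, Breaking mechanism from a vacuum point in the defocusing nonlinear Schr\"odinger equation, arXiv:1401.7473.

\bibitem{NPRR} D. Nicolsky, E. Pelinovsky, A. Raz and A. Rybkin, General initial value problem for the nonlinear shallow water equations: runup of long waves on sloping beaches and bays, arXiv:2008.02843.

\bibitem{Tr} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\bibitem{Ts} S. P. Tsarev, The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method, Math. USSR-Izv. 37 (1991), 397--419.

\end{thebibliography}

\end{document}
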